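\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[teor]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GQ}{G_{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\trd}{\operatorname{trd}}
\newcommand{\nrd}{\operatorname{nrd}}

\begin{document}

\title[Uniform bounds for quaternion multiplication]{Uniform bounds for quaternion multiplication on modular abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{11G18, 11G10, 11F80}
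\keywords{Modular abelian variety, quaternion algebra, Coleman's conjecture, isogeny character}

\begin{abstract}
Let $A/\Q$ be a modular abelian variety of dimension $g$ whose geometric endomorphism algebra is a quaternion division algebra $B$. Outside two explicit configurations, we bound in terms of $g$ alone the primes which ramify in $B$ but not in the field of rational endomorphisms of $A$. We deduce Coleman's finiteness conjecture, in every dimension, for two families of torsion-free algebras. The proofs use the recent zero-free half-plane for Dirichlet $L$-functions. For surfaces we obtain an explicit list of primes without it.
\end{abstract}

\maketitle

\section{Introduction}

Let $A/\Q$ be an abelian variety of dimension $g\ge 2$ such that $R=\End_{\Q}(A)$ is an order in a number field $E$ of degree $g$. By \cite{Ri} and \cite{KW}, $A$ is attached up to isogeny to a newform of weight $2$, whose level we denote by $L$. Put $\cO=\End_{\bar\Q}(A)$ and $B=\cO\otimes\Q$, and let $K$ be the smallest field over which all elements of $\cO$ are defined. Following Rotger \cite{Ro}, we call $(\cO,R,K)$ a \emph{modular triplet} of dimension $g$. Coleman's conjecture predicts that each $g$ gives rise to finitely many pairs $(\cO,R)$ (cf.\,\cite{BFGR}).

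As in \cite{Ro}, we assume throughout that $A$ is absolutely simple and $B\ne E$. By \cite[\S 1 and Lemma 2.3]{Ro}, $B$ is then a totally indefinite quaternion division algebra over a totally real field $F$ of degree $g/2$, the field $E=F(\sqrt m)$ is totally real, $K=\Q(\sqrt{-d})$ is imaginary, and
\begin{equation}\label{Ribet}
B\simeq\Bigl(\frac{-d,m}{F}\Bigr).
\end{equation}
Let $\fD$ be the discriminant of $B$ and $R_F$ the ring of integers of $F$. We scale $m$ by a square so that $m\in R_F$ and $\fp^2\nmid m$ for all $\fp\mid\fD$; if $F=\Q$ we take $m$ square-free. Since $E\subset B$, an odd prime $\fp\mid\fD$ ramifies in $E$ if $\fp\mid m$ and is inert in $E$ otherwise.

The main theorem of \cite{Ro} deals with maximal orders and with the primes $\fN\mid\fD$, $\fN\nmid 2m$. It shows that the rational prime $N$ below $\fN$ is $\equiv3$ mod $4$. Under a restriction on $F$, it also attaches a test to almost every prime $\ell$ not inert in $K$: either $\fN$ lies in a finite set depending on $F$ and $\ell$, or $(\frac{-\ell}{\fp})\neq1$ for all $\fp\mid\fD$. This rules out many triplets. It does not bound $N$, because the first useful $\ell$ depends on $K$ and $\fD$.

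We prove a bound which is uniform in $F$, $m$, $K$ and $\fD$, and which holds for arbitrary orders.

\begin{teor}\label{main}
For every $g$ there are effective constants $C(g),c(g)>0$ with the following property. Let $(\cO,R,K)$ be a modular triplet of dimension $g$, and let $\fN\mid\fD$, $\fN\nmid2m$, be a prime above $N$.
\begin{enumerate}
\item[(i)] If $\fN$ has odd residual degree, then every prime of $\fD$ not dividing $2m$ lies above $N$. Moreover $K=\Q(\sqrt{-N})$, unless $E=F(\zeta+\zeta^{-1})$ for a root of unity $\zeta$ of order $2^k\ge8$.
\item[(ii)] We have $N\le C(g)$, unless
\begin{itemize}
\item[(a)] $F(\sqrt{-m})$ splits $B$, which forces $\fN$ to have even residual degree, or
\item[(b)] all primes of $\fD$ lie above $N$ and have odd residual degree.
\end{itemize}
\item[(iii)] In all cases, either $N\le C(g)$ or $L>\exp(N^{c(g)})$.
\end{enumerate}
\end{teor}

Thus $N\le C(g)$ as soon as $\fN$ has odd residual degree and $\fD$ involves two residue characteristics. For $F=\Q$ and maximal orders, it is shown in \cite[Theorem 3.1]{RSY} that $\fD/m$ is $1$ or a prime. Part (i) is an analogue over any $F$, of the kind asked for in \cite[\S1]{Ro}. It also sharpens \cite[Proposition 1.3]{Ro}, which confines $K$ to a finite set.

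Call $B$ \emph{torsion-free} if $\pm1$ are the only elements of finite order in $B^*$. This means that for each of the finitely many quadratic extensions $F(\zeta_n)/F$, some prime of $\fD$ splits in it. For such algebras we get finiteness of the varieties themselves.

\begin{teor}\label{fin}
Fix $g$ and consider the varieties $A$ of dimension $g$ for which $B$ is torsion-free. Each of the following families is finite up to isomorphism and quadratic twist, and so gives rise to finitely many triplets $(\cO,R,K)$:
\begin{enumerate}
\item[(i)] those with a given field $K$;
\item[(ii)] those for which $F(\sqrt{-m})$ does not split $B$, the field $K$ being arbitrary.
\end{enumerate}
\end{teor}

The field $F$ is not fixed in either family. The condition in (ii) holds whenever some $\fN\mid\fD$, $\fN\nmid2m$, has odd residual degree.

Theorem \ref{main} (ii), (iii) and Theorem \ref{fin} rely on the following result.

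\begin{teor}[\cite{OAI}]\label{zero}
No Dirichlet $L$-function, the Riemann zeta function included, has a zero with $\operatorname{Re}s>7/8$.
\end{teor}

This comes from a recent preprint which has not been refereed. We use it only through Lemma \ref{primes}, where $7/8$ could be replaced by any constant less than $1$. Theorem \ref{main} (i) does not depend on it, and neither does the following explicit version of Theorem \ref{main} (ii).

\begin{teor}\label{surf}
Let $g=2$ and $\fD=(D)$, and let $N$ be an odd prime with $N\mid D$ and $N\nmid m$. If $D\ne2N$, then $K=\Q(\sqrt{-N})$ and
$$N\in\{3,7,11,19,43,67,163\}\qquad\text{or}\qquad D\in\{115,235,403\}.$$
\end{teor}

Let us place these results among earlier ones. For surfaces, \cite[Theorem 1.4]{Ro} gives conditions to be tested one auxiliary prime at a time. The harder problem of rational points on Atkin--Lehner quotients, which we do not treat, is studied by related criteria in \cite{RSY} and \cite{dVR}. It is also studied in \cite{PY} and \cite{Gi}, for $D=Np$ with $p\equiv1$ mod $4$ large in terms of $N$. For $g=2$ and a fixed $K$ of class number greater than $1$, Jordan \cite{Jo} and Arai \cite{Ar} show that finitely many $B$ occur, with no hypothesis on torsion. Matsuda \cite{Mat} extends their criteria to higher dimension. We know of no earlier bound for $N$ in terms of $g$ when $g>2$.

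Our tool is Jordan's canonical character \cite{Jo}, in the form given to it in \cite{Ro}. Turning congruences for Frobenius traces into equalities is Mazur's method \cite{Ma}. Evaluating the character on principal ideals, and using small primes where GRH would supply them, follows Momose \cite{Mo} and Larson--Vaintrob \cite{LV}. The use of Faltings' theorem in the absence of elliptic points is familiar for a single Shimura variety (cf.\,\cite{Ul}). What gives uniformity here is the comparison of the characters at \emph{two} primes of $\fD$. The one at $\fN$ forces the traces of Frobenius to vanish at small primes. This makes any other residue characteristic $p$ of $\fD$ exponentially large in $N$, whereas the character at $p$ shows that $\log p\ll(\log N)^2$.

We do not know how to remove (a), (b) or the hypothesis on torsion. In each of these cases $A$ may have bad reduction at primes unrelated to $\fD$, which we cannot control. In particular, we do not prove Coleman's conjecture in full, even for $g=2$.

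\section{Quaternion multiplication and inertia}

Let $\omega=\sqrt m\in E$. Write the quadratic character of $K$ as $\psi=(-1)^\delta$, with $\delta(\sigma)\in\{0,1\}$. We recall three facts from \cite[\S2]{Ro}. An element $\sigma\in\GQ$ acts on $B$ as conjugation by $\omega^{\delta(\sigma)}$. The variety $A$ has potential good reduction everywhere. The $E$-linear determinant of its Tate modules is the cyclotomic character $\chi$.

For a prime $\fp$ of $F$ above $p$, let $V_\fp=V_p(A)\otimes_{F\otimes\Q_p}F_\fp$. It is free of rank $2$ over $E_\fp=E\otimes_FF_\fp$ and of rank $1$ over $B_\fp$. Let $t_\fp(\sigma)$ be the $E_\fp$-linear trace of $\sigma$. The commutant $C_\fp$ of $B_\fp$ is isomorphic to $B_\fp^{\rm op}$, and $E_\fp\otimes C_\fp=\End_{E_\fp}(V_\fp)$. The operator $r(\sigma)=\omega^{-\delta(\sigma)}\sigma$ lies in $C_\fp$, so that
\begin{equation}\label{tr}
t_\fp(\sigma)=\omega^{\delta(\sigma)}\trd r(\sigma),\qquad \chi(\sigma)=m^{\delta(\sigma)}\nrd r(\sigma).
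\end{equation}

\begin{lema}\label{nonsq}
Let $\fp\mid\fD$ and $\sigma\in\GQ$. Then $(t_\fp(\sigma)^2-4\chi(\sigma))/m^{\delta(\sigma)}$ is not a non-zero square in $F_\fp$.
\end{lema}

\begin{proof}
By \eqref{tr} it is the square of $2r(\sigma)-\trd r(\sigma)$. This element of the division algebra $C_\fp$ has reduced trace $0$, so it does not lie in $F_\fp^*$.
\end{proof}

Let $\ell$ be any prime, possibly of bad reduction. We write $I_\ell$ for an inertia group at $\ell$, and $\varphi_\ell$ for any element of a decomposition group at $\ell$ which lifts Frobenius. By \cite[\S2]{ST}, an element $\sigma\in I_\ell$ acts on $V_\fp$, $\fp\nmid\ell$, through an automorphism of the good reduction of $A$. Likewise $\sigma=\varphi_\ell$ acts through the Frobenius endomorphism of a model of this reduction over $\F_\ell$. These endomorphisms commute with $E$, and the $E$-linear trace of such an endomorphism $u$ is determined by the rational traces of $xu$, $x\in E$. Hence in both cases $t(\sigma)=t_\fp(\sigma)$ is an integer of $E$, independent of $\fp\nmid\ell$. By \eqref{tr} and Weil's bound,
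$$t(\sigma)\in\omega^{\delta(\sigma)}F,\qquad |t(\varphi_\ell)|\le2\sqrt\ell\ \text{ in every embedding}.$$

For $\sigma\in I_\ell$ let $o(\sigma)$ be the order of $\sigma$ on $V_\fp$, $\fp\nmid\ell$. Then $t(\sigma)=\zeta+\zeta^{-1}$ with $\zeta$ of order $o(\sigma)$. In particular $o(\sigma)$ divides
$$M=\operatorname{lcm}\{n:\ [\Q(\zeta_n):\Q]\le2g\}.$$

\begin{lema}\label{inertia}
Let $q$ be a prime and $\sigma\in I_q$.
\begin{enumerate}
\item[(i)] If $\sigma\in G_K$ and $o(\sigma)=n\ge3$, then $F(\zeta_n)/F$ is quadratic and no prime $\fp\mid\fD$, $\fp\nmid q$, splits in it.
\item[(ii)] If $\sigma\notin G_K$ and $o(\sigma)=4$, then $-m$ is not a square at any $\fp\mid\fD$, $\fp\nmid q$.
\item[(iii)] If $q\nmid o(\sigma)$, then $q\equiv\pm1$ mod $o(\sigma)$.
\end{enumerate}
\end{lema}

\begin{proof}
In (i) we have $t(\sigma)\in F$ and $F(\zeta_n)=F(\sqrt{t(\sigma)^2-4})$. In (ii) we have $t(\sigma)=0$. Both now follow from Lemma \ref{nonsq}.

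For (iii), work in the finite image of $I_q$. The elements $\varphi_q\sigma\varphi_q^{-1}$ and $\sigma^q$ have order prime to $q$ and agree modulo wild inertia. By Schur--Zassenhaus they are conjugate. Hence $t(\sigma^q)=t(\sigma)$, that is, $\zeta^q=\zeta^{\pm1}$.
\end{proof}

Note that $F(\sqrt{-m})$ fails to split $B$ if and only if $-m$ is a square at some prime of $\fD$.

\begin{prop}\label{ramK}
Assume $-m$ is a square at a prime $\fp_0\mid\fD$ above $p_0$, and let $q\ne p_0$ ramify in $K$. Then $E=F(\zeta+\zeta^{-1})$ with $\zeta$ of order $2^k\ge8$. If $q$ is odd, then moreover no prime of $\fD$ lies above $q$, and $-1$ is not a square at any prime of $\fD$.
\end{prop}

\begin{proof}
Take $\sigma\in I_q\setminus G_K$. Replacing it by an odd power, we may assume $o(\sigma)=2^k$. Since $\pm2\notin\omega F$ we have $k\ge2$, and Lemma \ref{inertia} (ii) gives $k\ge3$. So $t(\sigma)=\zeta+\zeta^{-1}$ is a non-zero element of $\omega F$, and it generates $E$.

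If $q$ is odd, it splits completely in $\Q(\zeta+\zeta^{-1})$ by Lemma \ref{inertia} (iii). The primes of $F$ above $q$ then split in $E$, so they do not divide $\fD$. Finally, apply Lemma \ref{inertia} (i) to $\sigma^{2^{k-2}}$, which lies in $G_K$ and has order $4$.
\end{proof}

\section{The case $\fp$ inert in $E$}

To begin with, let $\fp\mid\fD$ be any odd prime, with residue field of $\nu$ elements. The maximal order of $C_\fp$ has residue field $k=\F_{\nu^2}$. For $\sigma\in G_K$ the element $r(\sigma)$ is a unit, and its reduction defines Jordan's character $\alpha_\fp:G_K\to k^*$. We have $\alpha_\fp^{\nu+1}=\chi$ in $k^*$. Put $\beta_\fp=\alpha_\fp^2/\chi=\alpha_\fp^{1-\nu}$. Then $\beta_\fp^{(\nu+1)/2}=(\frac{\chi}{\fp})$, and by \eqref{tr}
\begin{equation}\label{cong}
t_\fp(\sigma)^2\equiv\chi(\sigma)\bigl(2+\beta_\fp(\sigma)+\beta_\fp(\sigma)^{-1}\bigr)\mod\fp .
\end{equation}

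Suppose now that $\fp\nmid m$, and choose $\mu\in k$ with $\mu^2=m$. Since $\fp$ is inert in $E$, we have $\mu^{\nu+1}=-m$. All $r(\sigma)$ are units, and $r(\sigma)r(\tau)=m^{-\delta(\sigma)\delta(\tau)}r(\sigma\tau)$. Hence $\alpha_\fp(\sigma)=\mu^{\delta(\sigma)}\overline{r(\sigma)}$ extends $\alpha_\fp$ to a character of $\GQ$, with $\alpha_\fp^{\nu+1}=\psi\chi$. The character $\beta_\fp=\alpha_\fp^2/\chi$ extends with it, and equals $\overline{r(\sigma)}^{\,1-\nu}$ at $\sigma$. So \eqref{cong} holds on all of $\GQ$.

In either case, let $\ell\ne p$, and consider elements in the domain of $\beta_\fp$. From \eqref{cong} we get
\begin{align}
t(\varphi_\ell)=0\ &\Longrightarrow\ \beta_\fp(\varphi_\ell)=-1,\label{minus}\\
\sigma\in I_\ell,\ o(\sigma)\mid2w\ &\Longrightarrow\ \beta_\fp(\sigma)^w=1.\label{unr}
\end{align}
In particular, if $\beta_\fp(\sigma)$ has even order for some $\sigma\in I_\ell$, then $4\mid o(\sigma)$.

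The next proposition is essentially contained in \cite[\S3]{Ro}. We include a proof which needs no hypothesis on $\cO$.

\begin{prop}\label{inert}
Let $\fN\mid\fD$, $\fN\nmid2m$, lie above $N$, and put $\eta=\beta_\fN$. Then $N\equiv3$ mod $4$ and $N$ ramifies in $K$. Moreover $\eta=\psi$ on $I_N$, $\eta^M=1$, and $\eta$ takes the value $-1$ on complex conjugation. The element $-m$ is a square at $\fN$ if and only if $\fN$ has odd residual degree.
\end{prop}

\begin{proof}
As $\alpha_\fN$ is a character of $\GQ$ of order prime to $N$, it maps $I_N$ into $\F_N^*$. So $\alpha_\fN^2=\alpha_\fN^{\nu+1}=\psi\chi$ on $I_N$, that is, $\eta=\psi$ there. Take $\sigma\in I_N$ with $\chi(\sigma)$ a non-square mod $N$. Then $\psi(\sigma)\chi(\sigma)$ is a square, so $\psi(\sigma)=-1$ and $N\equiv3$ mod $4$.

By \eqref{unr}, and since $M$ is even, $\eta^M$ is unramified everywhere and hence trivial. On complex conjugation $\alpha_\fN^2=1$ and $\chi=-1$. For the last claim, $m$ is a non-square unit at $\fN$, and $-1$ is a non-square there exactly when the residual degree is odd.
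\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Proposition \ref{ramK} applies with $\fp_0=\fN$. A prime of $\fD$ not dividing $2m$ lies above an odd prime $q$ which ramifies in $K$, by Proposition \ref{inert}. So $q=N$. If $K\neq\Q(\sqrt{-N})$, then some $q\ne N$ ramifies in $K$, and $E$ has the stated form.
\end{proof}

For $w\ge1$, let $\Sigma_w$ be the set of primes $\ell$ with $\sqrt\ell\in E(\zeta_{2w})$. Comparing degrees, $\sharp\Sigma_w\le\log_2(2gw)$.

\begin{lema}\label{vanish}
Let $\fp\mid\fD$ lie above $p>4^{gw}$, and let $\ell\notin\Sigma_w$, $\ell\le p^{1/(gw)}$. If $\varphi_\ell$ is in the domain of $\beta_\fp$ and $\beta_\fp(\varphi_\ell)^w=1$, then $t(\varphi_\ell)=0$.
\end{lema}

\begin{proof}
Put $t=t(\varphi_\ell)$. The product of $t^2-\ell(2+\zeta+\zeta^{-1})$ over the $w$-th roots of unity $\zeta$ lies in $R_F$, and by \eqref{cong} it lies in $\fp$. Its norm is at most $(4\ell)^{gw/2}<p$ in absolute value, so it vanishes. Hence $t=\sqrt\ell\,(\xi+\xi^{-1})$ with $\xi^{2w}=1$. Since $\ell\notin\Sigma_w$, this forces $t=0$.
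\end{proof}

From now on, $c=1/(gM)$ and $\Sigma=\Sigma_M$. Proposition \ref{inert} and Lemma \ref{vanish} give the following.

\begin{cor}\label{small}
If $\fN\mid\fD$, $\fN\nmid2m$, lies above $N>4^{gM}$, then $t(\varphi_\ell)=0$ for all $\ell\le N^c$ outside $\Sigma$.
\end{cor}

\section{The case $p$ unramified in $K$}

Let $\fp\mid\fD$ lie above an odd prime $p$ which is unramified in $K$. Then $\fp\mid m$, by Proposition \ref{inert}. By \eqref{Ribet}, $-d$ is not a square at $\fp$. Hence \emph{$p$ is inert in $K$ and $\fp$ has odd residual degree}.

Let $e$ be the order of the image of $I_p$ on $V_{\mathfrak q}$, $\mathfrak q\nmid p$, and assume $p\nmid e$. This image is cyclic, and $I_p$ acts as $\xi\oplus\xi^{-1}$ for a tame character $\xi$ of order $e$. By Lemma \ref{inertia} (iii), $p\equiv\pm1$ mod $e$. By \cite{Sai}, $\xi\oplus\xi^{-1}$ is also the inertial type of the potentially crystalline representation $V_\fp$ at $p$.

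Let $\theta$ be a fundamental character of level $2$ of $I_p$, so that $\theta^{p+1}=\chi$ mod $p$. We identify tame characters with their reductions, and we use the following special case of \cite[Theorems 1.3 and 1.4]{Sav}. Let $V$ be a two-dimensional potentially crystalline representation of $G_{\Q_p}$ with Hodge--Tate weights $0,1$ and determinant $\chi$. Suppose its reduction is $\alpha\oplus\alpha^p$ on $I_p$, with $\alpha\neq\alpha^p$.
\begin{itemize}
\item If $V$ has type $\theta^{-(p+1)i}\oplus\theta^{(p+1)i}$ with $0<2i<p-1$, then $\alpha$ or $\alpha^p$ equals $\theta^{1-(p-1)i}$.
\item If $V$ has type $\xi\oplus\xi^p$ with $\xi$ of level $2$, then $\alpha$ or $\alpha^p$ equals $\theta\xi$ or $\theta^p\xi$.
\end{itemize}

\begin{prop}\label{slope}
There is a rational number $\kappa\in[0,1]$ as follows.
\begin{enumerate}
\item[(i)] If $e\ge3$ and $p\equiv1$ mod $e$, then $\kappa=|1-4b/e|$ for some $b$ prime to $e$ with $0<b<e/2$. Otherwise $\kappa=1$. In particular, $\kappa=0$ if and only if $e=4$ and $p\equiv1$ mod $4$.
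\item[(ii)] Let $w$ be such that $o(\sigma)\mid2w$ for every $\sigma$ in every inertia subgroup of $G_K$; for instance $w=M$. Then $w\kappa\in\Z$ and $\beta_\fp^w$ is unramified outside $p$. If $\kappa=0$, it is unramified at $p$ too. For all $\gamma\in R_K$ prime to $p$,
\begin{equation}\label{cft}
\beta_\fp^w\bigl((\gamma)\bigr)=(\gamma/\bar\gamma)^{\pm w\kappa}\quad\text{in }R_K/p\subset k.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
The decomposition group of $K$ at $p$ is $G_{\Q_{p^2}}$, so $\alpha_\fp=\theta^j$ on $I_p$ for some $j$. Since the residual degree is odd, $\alpha_\fp^\nu=\alpha_\fp^p$ on $I_p$. From $\alpha_\fp^{\nu+1}=\chi$ we get $j\equiv1$ mod $p-1$. Thus $j$ is odd and $\theta^j\ne\theta^{pj}$. Comparing characteristic polynomials, the reduction of the $E_\fp$-representation $V_\fp$ is $\theta^j\oplus\theta^{pj}$ on $I_p$.

Put $\Theta=\theta^{1-p}$, a character of order $p+1$, so that $\beta_\fp=\Theta^j$ on $I_p$. We claim that $\beta_\fp^w=\Theta^{\pm w\kappa}$ on $I_p$.

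If $e\le2$, a quadratic twist of $A$ has good reduction at $p$. Twisting does not change $\beta_\fp$. By \cite[Corollaire 3.4.4]{Ra}, the character $\alpha_\fp$ of the twist is $\theta$ or $\theta^p$ on $I_p$. So $\beta_\fp=\Theta^{\pm1}$.

If $e\ge3$ and $p\equiv-1$ mod $e$, then $\xi^{-1}=\xi^p$. Savitt's theorem gives $\beta_\fp=\Theta^{\pm1}\xi^{\pm2}$, and $\xi^{2w}=1$.

If $e\ge3$ and $p\equiv1$ mod $e$, we may write $\xi^{\pm1}=\theta^{(p+1)i}$ with $i=b(p-1)/e$ and $b$ as in (i). Savitt's theorem gives $\beta_\fp=\Theta^{\pm(1+2i)}$. As $2w/e$ is an integer,
$$w(1+2i)=w+\frac{2wb}{e}(p-1)\equiv w\Bigl(1-\frac{4b}{e}\Bigr)\mod p+1 .$$

This proves the claim. By \eqref{unr}, $\beta_\fp^w$ is unramified outside $p$. Under local reciprocity $\Theta$ corresponds to $\gamma\mapsto(\gamma/\bar\gamma)^{\pm1}$ mod $p$. So \eqref{cft} follows from the global reciprocity law.
\end{proof}

\section{Proof of the main results}

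\begin{lema}\label{primes}
For every $w$ there is an effective constant $c_0(w)$ as follows. Let $H$ be a group of at most $w$ characters $\GQ\to\C^*$, unramified outside the primes dividing an integer $Q\ge3$, and let $\tau\in\GQ$. If $x\ge c_0(w)(\log Q)^{17}$, then at least $\sqrt x$ primes $\ell\le x$, $\ell\nmid Q$, satisfy $\varepsilon(\varphi_\ell)=\varepsilon(\tau)$ for all $\varepsilon\in H$.
\end{lema}

\begin{proof}
Each $\varepsilon\in H$ is a Dirichlet character of conductor at most $2wQ$. Apply the explicit formula \cite[Chapters 17 and 19]{Da}, truncated at height $x$, together with Theorem \ref{zero}. This shows that $\sum_{\ell\le x,\,\ell\nmid Q}\varepsilon(\ell)\log\ell$ is $x$ or $0$, according as $\varepsilon$ is trivial or not, up to $O(x^{7/8}\log^2(wQx))$. By orthogonality, the sum of $\log\ell$ over the required primes is $x/\sharp H+O(x^{7/8}\log^2(wQx))$. In the stated range this is at least $x/(2w)\ge\sqrt x\log x$.
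\end{proof}

We apply the lemma to characters with values in $k^*$ by embedding their images in $\C^*$. All our groups $H$ have order bounded in terms of $g$. So there is a constant $c_1=c_1(g)$ such that the lemma always provides a prime $\ell\notin\Sigma$ with $\ell\le c_1(\log Q)^{17}$. We write $\varepsilon_\Delta$ for the quadratic character of discriminant $\Delta$.

\begin{proof}[Proof of Theorem \ref{main} (ii) and (iii)]
Assume that $N$ is larger than a suitable effective constant depending on $g$.

For (iii), the character $\beta_\fN$ is unramified outside $NL$. Take $\ell\notin\Sigma$ with $\beta_\fN(\varphi_\ell)=1$ and $\ell\le c_1(\log NL)^{17}$. By \eqref{minus} and Corollary \ref{small}, $\ell>N^c$. Hence $\log L>N^{c/18}$.

We turn to (ii). The assertion on the residual degree in (a) is in Proposition \ref{inert}. Suppose that neither (a) nor (b) holds. Then $-m$ is a square at some $\fp_0\mid\fD$. Since $N$ ramifies in $K$, Proposition \ref{ramK} shows that $\fp_0$ lies above $N$. As $-m$ is a square at $\fp_0$, we have $\fp_0\nmid m$. We may therefore replace $\fN$ by $\fp_0$ and assume that $-m$ is a square at $\fN$. Put $\eta=\beta_\fN$.

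\smallskip
\emph{Step 1. If $\fp\mid\fD$ lies above $p\ne N$, then $\log p>N^{c/18}$, $\fp\mid m$ and $K=\Q(\sqrt{-N})$.}

By Lemma \ref{primes} there is $\ell\notin\Sigma$, with $\ell\nmid Np$ and $\ell\le c_1(\log Np)^{17}$, such that $\ell$ is a square mod $N$ and $-\ell$ is a square in $\Q_p$. For $p=2$ we take $\ell\equiv-1$ mod $8$. Then $-4\ell$ is a square at $\fp$ and $-4\ell/m$ is a square at $\fN$. Whether or not $\varphi_\ell\in G_K$, Lemma \ref{nonsq} gives $t(\varphi_\ell)\ne0$.

By Corollary \ref{small}, $N^c<c_1(\log Np)^{17}$. This gives $\log p>N^{c/18}$, and in particular $p>N$. By Theorem \ref{main} (i), $\fp\mid m$. So $E/F$ ramifies at an odd prime and is not generated by $\zeta+\zeta^{-1}$ with $\zeta$ of $2$-power order. Hence $K=\Q(\sqrt{-N})$.

\smallskip
\emph{Step 2. The element $-1$ is not a square at any prime of $\fD$.}

Suppose it is a square at $\fp_1\mid\fD$, above $p_1$. Let $\eta_2$ be the $2$-primary part of $\eta$. If $\eta_2$ ramified at $q\notin\{N,p_1\}$, then $I_q$ would contain an element with $o(\sigma)=4$. This contradicts Lemma \ref{inertia} (i) at $\fp_1$ or Lemma \ref{inertia} (ii) at $\fN$. So $\eta_2$ is unramified outside $Np_1$.

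If $\eta_2$ is unramified outside $N$, then $\eta_2=\varepsilon_{-N}$ by Proposition \ref{inert}. Take $\ell\le N^c$ outside $\Sigma$ with $\varepsilon_{-N}(\ell)=1$. Corollary \ref{small} and \eqref{minus} give $\eta_2(\varphi_\ell)=-1$, which is absurd.

So $p_1\ne N$ and $\eta_2(\sigma)\ne1$ for some $\sigma\in I_{p_1}$. By Step 1, $\fp_1\mid m$ and $\psi=\varepsilon_{-N}$. The product $\tau$ of $\sigma$ and a complex conjugation has $\psi(\tau)=-1$ and $\eta_2(\tau)\ne-1$. Lemma \ref{primes} gives $\ell\le c_1(\log Np_1)^{17}$, $\ell\nmid Np_1$, with $\psi(\varphi_\ell)=-1$ and $\eta_2(\varphi_\ell)\neq-1$.

Now $t(\varphi_\ell)^2$ is an integer of $F$ of the form $my^2$ with $y\in F$. Since $m$ has valuation $1$ at $\fp_1$, it lies in $\fp_1$. Its norm is at most $(4\ell)^{g/2}$, which is less than $p_1$ because $p_1>N$ is large. Hence $t(\varphi_\ell)=0$, contradicting \eqref{minus}.

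\smallskip
\emph{Step 3. Conclusion.}

By Steps 1 and 2, every prime of $\fD$ is odd, has odd residual degree, and lies above a prime $\equiv3$ mod $4$. As (b) fails, some $\fp\mid\fD$ lies above $p\ne N$. Then $K=\Q(\sqrt{-N})$ and $p>M$, so Proposition \ref{slope} applies to $\fp$. Since $p\equiv3$ mod $4$, we have $\kappa>0$.

Let $n=\lfloor\log_2N\rfloor+1$, so that $2^n$ exceeds the class number of $K$. By Lemma \ref{primes} there are distinct primes $\ell_1,\dots,\ell_n\le N^c$, outside $\Sigma$, which split in $K$. Choose $\fl_i$ above $\ell_i$. Two different subsets of $\{\fl_1,\dots,\fl_n\}$ have products in the same ideal class. Cancelling common factors, we find disjoint sets $I,J$, not both empty, with
$$\prod_{i\in I}\fl_i\prod_{j\in J}\bar\fl_j=(\gamma),\qquad|\gamma|^2\le N^{cn}.$$

By Corollary \ref{small} and \eqref{minus}, $\beta_\fp^M$ is trivial on all $\fl_i$ and $\bar\fl_i$. By \eqref{cft}, $p$ divides $\gamma^{M\kappa}-\bar\gamma^{M\kappa}$. This number is not zero, since $(\gamma)\ne(\bar\gamma)$ and $\kappa>0$. Hence $p\le2|\gamma|^M$, and $\log p\ll(\log N)^2$. This contradicts Step 1.
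\end{proof}

\begin{proof}[Proof of Theorem \ref{fin}]
We first reduce (ii) to (i). Let $-m$ be a square at $\fp_0\mid\fD$, above $p_0$. Since $B$ is torsion-free, $-1$ is a square at some prime of $\fD$. By Proposition \ref{ramK}, $K$ is unramified outside $2p_0$. If $p_0$ is odd, then $\fp_0\nmid2m$ and $p_0\equiv3$ mod $4$. Case (a) of Theorem \ref{main} fails by hypothesis. So does (b), which would make $-1$ a non-square at all primes of $\fD$. Thus $p_0\le C(g)$, and there are finitely many possible $K$.

Now fix $K$, of class number $h$. Let $p$ be a prime, larger than a constant depending on $g$ and $K$. In particular $p\nmid M\disc(K)$, so $I_p\subset G_K$ and its image is cyclic, of order $e$ say. \emph{We claim that $e\le2$.}

Suppose $e\ge3$. Some prime $\fp\mid\fD$ splits in the quadratic extension $F(\zeta_e)$, and by Lemma \ref{inertia} (i) it lies above $p$. Thus $\nu\equiv1$ mod $e$. Since $\fp$ has odd residual degree and $p\equiv\pm1$ mod $e$, we get $p\equiv1$ mod $e$. Hence $\kappa<1$ in Proposition \ref{slope}.

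Let $\ell$ split in $K$, let $\varphi_\ell$ be a Frobenius at a prime $\fl$ above it, and write $\fl^h=(\gamma)$. By \eqref{cft},
\begin{equation}\label{zz}
\beta_\fp(\varphi_\ell)^{hM}=z^{\pm1}\ \text{ mod }p,\qquad z=(\gamma/\bar\gamma)^{M\kappa}.
\end{equation}

Assume $\kappa=0$. By Lemma \ref{vanish} with $w=hM$, we have $t(\varphi_\ell)=0$ for all split $\ell\le p^{1/(ghM)}$ outside $\Sigma_{hM}$. By Lemma \ref{primes}, one of these primes has $(\frac{-\ell}p)=1$. This contradicts Lemma \ref{nonsq}.

Assume $0<\kappa<1$. Let $\ell$ be one of the first $g$ split primes not dividing $hM$. Define $u$ by $u+u^{-1}=t(\varphi_\ell)^2/\ell-2$. All conjugates of $u$ and of $z$ have absolute value $1$. The number
$$\ell^{hM}\bigl(u^{hM}+u^{-hM}-z-z^{-1}\bigr)$$
lies in $R_F$, and by \eqref{cong} and \eqref{zz} it lies in $\fp$. Its norm is bounded in terms of $g$ and $K$, so it vanishes. Therefore $u^{hM}=z^{\pm1}$.

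Let $v$ be a valuation of $\bar\Q$ above $\fl$ with $v(\ell)=1$. Then $v(z)=hM\kappa$, so $v(u+u^{-1})=-\kappa\notin\Z$. Thus $\ell$ ramifies in the subfield $F_\ell=\Q(u+u^{-1})$ of $F$. On the other hand $F_\ell\subset K(\zeta_{hM},z^{1/hM})$, so $F_\ell$ is unramified outside $\ell hM\disc(K)$. Hence none of our $g$ fields $F_\ell$ is contained in the compositum of the others. This gives $[F:\Q]\ge2^g$, which is false. The claim is proved.

So inertia acts through $\pm1$ at all large $p$. A quadratic twist of $A$ therefore has good reduction outside a finite set of primes depending only on $g$ and $K$. By \cite{Fa} and \cite{Za}, there are finitely many such abelian varieties of dimension $g$ over $\Q$. Quadratic twists do not change $(\cO,R,K)$.
\end{proof}

\begin{remark}
In part (i), Theorem \ref{zero} was used only for $\kappa=0$, where $e=4$. By Lemma \ref{inertia} (i), this case cannot occur if $-1$ is a square at two primes of $\fD$ with different residue characteristics. For such algebras Theorem \ref{fin} (i) is independent of \cite{OAI}.
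\end{remark}

\section{The case $F=\Q$}

\begin{proof}[Proof of Theorem \ref{surf}]
Recall that $D$ has an even number of prime factors, and that $N\equiv3$ mod $4$. If $K\ne\Q(\sqrt{-N})$, Theorem \ref{main} (i) gives $m=2$ and shows that $N$ is the only odd prime of $D$. Then $D=2N$, which is excluded. So $K=\Q(\sqrt{-N})$, and every odd prime $p\ne N$ of $D$ is inert in $K$ and divides $m$.

If $K$ has class number $1$, then $N$ is in the stated list (cf.\,\cite{Wa}). Assume from now on that the class number is larger, so that $N\ge23$. The class group is generated by the primes above the split $\ell\le\sqrt{N/3}<N/4$. In particular, there is such an $\ell$.

For $\sigma$ in an inertia subgroup of $G_K$ we have $t(\sigma)\in\Z$, so $o(\sigma)\in\{1,2,3,4,6\}$. Thus we may take $w=6$ in Proposition \ref{slope} for $p\ge5$, and then $6\kappa\in\{0,2,6\}$. Also $\eta=\beta_N$ satisfies $\eta^6=1$, by \eqref{unr} and Proposition \ref{inert}.

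For $\ell\ne N$ put $a=t(\varphi_\ell)$. By \eqref{cong}, $a^2\equiv s\ell$ mod $N$, where $s=4,0,1,3$ according as $\eta(\varphi_\ell)$ has order $1,2,3,6$. If $\ell<N/4$, then $a^2=s\ell$. If $\ell$ also splits in $K$, then $a\in\Z$, so $s=0$ or $s=\ell=3$. Using \eqref{cong} again, we obtain
\begin{equation}\label{cube}
\eta(\varphi_\ell)^3=\beta_p(\varphi_\ell)^3=-1
\end{equation}
for all split $\ell<N/4$ and all odd primes $p\mid D/N$.

\smallskip
\emph{Step 1. No prime $p\equiv3$ mod $4$ divides $D/N$.}

Suppose $p$ is such a prime. Call an odd integer $x$ \emph{smooth} if all prime factors of $(x^2+N)/4$ are less than $N/4$. These factors then split in $K$. By \eqref{cube}, $\beta_p^6((\gamma))=1$ for $\gamma=(x+\sqrt{-N})/2$.

If $p\ge7$, then $6\kappa\in\{2,6\}$ and \eqref{cft} gives $(\gamma/\bar\gamma)^6=1$ mod $p$. The same holds for $p=3$. Indeed, then $\beta_3^6=\beta_3^2=(\frac\chi3)$, whose value at $(\gamma)$ is $\gamma\bar\gamma=(\gamma/\bar\gamma)^2$ mod $3$.

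Note that $(\gamma/\bar\gamma)^{p+1}=1$ mod $p$. If $3\nmid p+1$, we deduce $\gamma^2\equiv\bar\gamma^2$, that is, $p\mid x$. If $3\mid p+1$, then $p\ge11$, and expanding $\gamma^6-\bar\gamma^6$ gives
\begin{equation}\label{quintic}
x(x^2-3N)(3x^2-N)\equiv0\mod p.
\end{equation}

It follows that there are no five smooth integers $x_0+2\lambda j$, $|j|\le2$, with $p\nmid\lambda$. This is clear if $3\nmid p+1$. Otherwise they would be all the roots of \eqref{quintic}. These roots add up to $0$, so $x_0\equiv0$. Then $\{4\lambda^2,16\lambda^2\}\equiv\{3N,N/3\}$, so $4\equiv9^{\pm1}$ and $p\mid35$, which is false.

We now exhibit five such integers. If $N\equiv7$ mod $8$, take $-3,-1,1,3,5$. Here $(x^2+N)/4$ is even, and half of it is less than $N/4$ when $x^2<N$. The one remaining case, $N=23$ and $x=5$, gives $12$.

If $N\equiv3$ mod $8$, let $\lambda$ be the least split prime. It is odd and different from $p$, and $3\lambda^2\le N$. Choose an odd $x_0$ with $0<x_0<\lambda$ and $\lambda\mid x_0^2+N$. For $x=x_0+2\lambda j$, the integer $(x^2+N)/(4\lambda)$ is less than $N/4$ when $x^2<(\lambda-1)N$. So all five are smooth provided that
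$$(5\lambda-2)^2<(\lambda-1)N.$$
For $\lambda\ge11$ this follows from $3\lambda^2\le N$. For $\lambda=7,5,3$ it holds when $N\ge182,133,85$ respectively.

If $\lambda=7$, then $N\equiv19$ mod $24$, $N\ge147$ and $N\ne163$, so $N\ge211$. If $\lambda=5$, then $N\equiv19$ mod $24$ and $N\ge75$, so $N\ge139$. If $\lambda=3$, then $N\equiv11$ mod $24$, and only $N=59$ and $N=83$ are left. For these we use the following progressions, with $\lambda=5$ and $\lambda=3$ respectively.
$$
\begin{array}{|c|c|c|}
\hline N& x&(x^2+N)/4\\
\hline 59&-19,\,-9,\,1,\,11,\,21&105,\,35,\,15,\,45,\,125\\
\hline 83&-11,\,-5,\,1,\,7,\,13&51,\,27,\,21,\,33,\,63\\
\hline
\end{array}
$$

\smallskip
\emph{Step 2. We have $D=Np$ with $p\equiv1$ mod $4$, $\eta^3=\varepsilon_{-Np}$ and $\beta_p^3=(\frac\chi p)$.}

As $D\ne2N$, some odd prime $p$ divides $D/N$, and $p\equiv1$ mod $4$ by Step 1. By Lemma \ref{inertia} (i), no $I_q$ with $q\nmid Np$ has an element with $o(\sigma)=4$. So $\eta^3$ is a quadratic character, ramified at $N$ and unramified outside $Np$. By \eqref{cube} it is not $\varepsilon_{-N}$, so it is $\varepsilon_{-Np}$.

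Thus $\eta^3$ ramifies at $p$, which gives $e=4$ and $\kappa=0$. By Lemma \ref{inertia} (i), no other prime $\equiv1$ mod $4$ divides $D$. Counting prime factors, $D=Np$. The character $\beta_p^6$ is unramified everywhere, and by \eqref{cube} it is trivial on generators of the class group. So $\beta_p^6=1$. As $(p+1)/2$ is odd, $\beta_p^3=\beta_p^{3(p+1)/2}=(\frac\chi p)$.

\smallskip
\emph{Step 3. The field $K'=\Q(\sqrt{-Np})$ has class number $2$.}

Let $\ell$ split in $K'$ and put $a=t(\varphi_\ell)$. Then $\eta(\varphi_\ell)^3=1$, so $N$ divides
$$P=(a^2-\ell)(a^2-4\ell).$$
Either $a\in\Z$ or $p\mid a^2$, so $P\ne0$. Both factors are at most $4\ell$ in absolute value. Hence $\ell>N/4$, and $\ell$ is odd.

If $(\frac\ell N)=-1$, then $p\mid a^2$, and $a\ne0$ because $N\mid P$. So $\ell>p/4$. If $(\frac\ell N)=1$, then $(\frac\ell p)=1$ and $\beta_p(\varphi_\ell)^3=1$. So $p\mid P$, and again $\ell>p/4$. In this second case, $P$ is even and $|P|\le4\ell^2$, which gives $\ell^2\ge Np/2$.

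Thus every prime split in $K'$ exceeds $\max(N,p)/4$, and those up to $\sqrt{Np/3}$ have $(\frac\ell N)=-1$. Since $(\frac pN)=(\frac Np)=-1$, the genus character of $K'$ is $-1$ on every split or ramified prime ideal of norm at most $\sqrt{Np/3}$.

Suppose that the principal genus contains a non-trivial class. This class contains an ideal of norm at most $\sqrt{Np/3}$ which is divisible by no rational prime. Such an ideal has at least two prime factors, counted with multiplicity, and no ramified prime occurs twice. So its norm exceeds $Np/16$. This gives $Np<86$, whereas $Np\ge23\cdot5$. Hence the principal genus is trivial, and $K'$ has class number $2$.

\smallskip
By the solution of the class number two problem (cf.\,\cite{St}, \cite{Wa}), $Np$ is one of
$$15,\ 35,\ 51,\ 91,\ 115,\ 123,\ 187,\ 235,\ 267,\ 403,\ 427.$$
Only for $115$, $235$ and $403$ does $\Q(\sqrt{-N})$ have class number greater than $1$.
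\end{proof}

\begin{remark}
The seven primes of Theorem \ref{surf} cannot be excluded by the action of $B$ alone. For each of them there is an elliptic curve $Y/\Q$ with complex multiplication by $K=\Q(\sqrt{-N})$. Let $m>1$ be square-free with $(\frac mN)=-1$. The algebra $(\frac{-N,m}{\Q})$ ramifies at $N$ and acts on $Y^2$ through
$$\omega=\begin{pmatrix}0&m\\1&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\sqrt{-N}&0\\0&-\sqrt{-N}\end{pmatrix}.$$
Galois acts on it exactly as in Section 2.
\end{remark}

\end{document}
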